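\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\F}{\mathbb F}
\newcommand{\FF}{\mathcal F}
\newcommand{\bG}{\mathbf G}\newcommand{\bU}{\mathbf U}\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}\newcommand{\bP}{\mathbf P}\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}\newcommand{\bH}{\mathbf H}\newcommand{\bD}{\mathbf D}
\newcommand{\g}{\mathfrak g}\newcommand{\uu}{\mathfrak u}\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\hgt}{ht}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Character degrees of Sylow $p$-subgroups at bad primes]{On the Character Degrees of Sylow $p$-subgroups of Chevalley Groups at Bad Primes}
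\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a Sylow $p$-subgroup of a Chevalley group $G$ over $\F_q$, where $q=p^f$. For $G=E_8(5^f)$, Le and Magaard constructed $25(q-1)^8/4$ irreducible characters of $U$ of degree $q^{16}/5$. We show that every other irreducible character of this group has degree a power of $q$, as conjectured by Le, Magaard and Paolini. We also prove Malle's conjecture: for every $G$ and every bad prime $p$, the $p$-part of the degree of a cuspidal character of $G$ is a character degree of $U$. Finally, for $E_8(3^f)$ we construct characters of degree $q^{32}/9$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a simple algebraic group over $k=\overline{\F}_p$, with split Frobenius map $F$ belonging to $\F_q$, $q=p^f$. Fix a split maximal torus $\bT$ and a system of positive roots, and let $\bU$ be the corresponding maximal unipotent subgroup. Then $U=\bU^F$ is a Sylow $p$-subgroup of the Chevalley group $G=\bG^F$. We write $UE_8(q)$, and so on, to indicate the type, and $\cd(U)$ for the set of irreducible character degrees.

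If $p$ is good for $G$, then $\cd(U)$ consists of powers of $q$. See Isaacs \cite{Is} for type $A$, Sangroniz \cite{Sa} for the classical types, and Proposition \ref{easy} below in general. Bad primes behave differently. For $q=5^f$ put
\[
\FF_8:=\left\{\chi\in\Irr(UE_8(q)) :
\begin{array}{l}\ker\chi \text{ contains every root group of height}\geq 7\\ \text{and no root group of height } 6\end{array}\right\}.
\]
Le and Magaard \cite[Theorem 1.1]{LM} proved that the characters in $\FF_8$ have degree $q^{16}$ or $q^{16}/5$, and that exactly $25(q-1)^8/4$ of them have the latter degree. They also showed that $q^7/3\in\cd(UE_6(3^f))$. Since then $\Irr(U)$ has been determined at all primes in types $G_2$, $F_4$, $D_6$ and $E_6$ \cite{GLMP,LMP1,LMP2,LMP3}. In type $E_8$ the algorithm of \cite{GLMP,LMP2} leaves several million cases.

Two conjectures came out of this work. Le, Magaard and Paolini \cite[Conjecture 1.3]{LMP1} conjectured that the characters of degree $q^{16}/5$ in $\FF_8$ are the only irreducible characters of $UE_8(5^f)$ whose degree is not a power of $q$. Malle \cite[Conjecture 1.1]{LMP3} conjectured that, at bad primes, $\cd(U)$ contains the $p$-part $\rho(1)_p$ of the degree of every cuspidal character $\rho$ of $G$. This has been verified for $B_2$, $D_4$, $D_5$, $D_6$, $G_2$, $F_4$, $E_6$ and $E_8(5^f)$, see \cite[\S1]{LMP3}. We prove both conjectures.

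\begin{theorem}\label{main}
\leavevmode
\begin{itemize}
\item[(a)] Let $q=5^f$. Every irreducible character of $UE_8(q)$ outside $\FF_8$ has degree a power of $q$. Hence for $f>1$ exactly $25(q-1)^8/4$ irreducible characters of $UE_8(q)$ have a degree which is not a power of $q$, and all of them have degree $q^{16}/5$.
\item[(b)] Let $G$ be any Chevalley group for which $p$ is bad. Then $\rho(1)_p\in\cd(U)$ for every cuspidal $\rho\in\Irr(G)$.
\item[(c)] If $q=3^f$, then $q^{32}/9\in\cd(UE_8(q))$.
\end{itemize}
\end{theorem}

Part (a) completes the list of degrees which are not powers of $q$ for all Chevalley groups with $p\geq5$. Part (c) shows that for $p=3$ there can be denominators which do not come from cuspidal characters. We do not determine the whole of $\cd(U)$ for $E_7$ and $E_8$ when $p\le 3$, nor for the classical groups when $p=2$.

Our method is Clifford theory over the unipotent radical of a parabolic subgroup. For (b) and (c) we look for one orbit with a suitable stabilizer. The parabolic subgroups used for (b) are suggested by Kawanaka's generalized Gelfand--Graev characters \cite{Ka}, and the one for $E_8$ already underlies \cite{LM}. For (a) we must control all stabilizers, and we use the following notion of Boyarchenko and Drinfeld.

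\begin{definition}
A unipotent algebraic group $K$ is \emph{easy} if $x\in C_K(x)^\circ$ for all $x\in K$. In particular, easy groups are connected.
\end{definition}

\begin{proposition}[Boyarchenko {\cite[Theorem 2.5]{Bo}}]\label{easy}
If $K$ is an easy unipotent group defined over $\F_q$, then $\cd(K^F)$ consists of powers of $q$.
\end{proposition}

For good $p$ the group $\bU$ is easy, because a Springer isomorphism $\sigma$ joins $1$ to $\sigma(X)$ by the curve $t\mapsto\sigma(tX)$ inside the centralizer. There is no such isomorphism for $E_8(5^f)$, but there is one for its subgroup $E_7$. The main work is to keep these curves inside the stabilizers which occur.

We number simple roots as in Bourbaki and \cite{LM}, write $e_\beta$ for root vectors, and fix a nontrivial character $\phi$ of $(\F_q,+)$. Let $J$ be a set of simple roots, and $U_J$ the product of the positive root groups in the corresponding Levi subgroup. Let $\g_1$ be the span of the $e_\beta$ for which the coefficients of $\beta$ outside $J$ add up to $1$, and put $V:=\g_1^*$. Then $U_J\ltimes\g_1^F$ and $U_J$ are quotients of $U$. By Clifford theory, for $\xi\in V^F$ the irreducible characters of $U_J\ltimes\g_1^F$ over $\phi\circ\xi$ have the degrees
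\begin{equation}\label{cliff}
|U_J:(U_J)_\xi|\,\psi(1),\qquad \psi\in\Irr((U_J)_\xi).
\end{equation}
The same formula holds for any other split extension of an abelian group.

\begin{lemma}\label{orbit}
Suppose that the action of $U_J$ on $V^F$ extends to a finite group $\Gamma$ having $U_J$ as a Sylow $p$-subgroup. Let $\xi\in V^F$, let $R$ be a Sylow $p$-subgroup of $\Gamma_\xi$, and let $\psi\in\Irr(R)$. Then $|\Gamma:\Gamma_\xi|_p\,\psi(1)\in\cd(U)$.
\end{lemma}

\begin{lemma}\label{heis}
Let $G$ be of type $E_6$ or $E_8$, with Coxeter number $h$ and highest root group $Z$. Let $J$ consist of the simple roots orthogonal to the highest root. The degrees of the irreducible characters of $U$ which are nontrivial on $Z$ are the numbers $q^{h-2}\psi(1)$ with $\psi\in\Irr(U_J)$.
\end{lemma}

\begin{lemma}\label{jordan}
Let $\rho\in\Irr(G)$ be cuspidal. There is a semisimple element $s$ in the dual of a regular embedding of $\bG$ with the following properties. Every irreducible component of the root system $\Psi$ of its centralizer occurs in Table \ref{cusp}. Moreover $\rho(1)_p=q^a/n_p$, where $a$ is the sum of the entries $a$ over all components, and $n$ is a product of entries $n$, one for each $F$-orbit of components.
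\end{lemma}
\noindent\emph{Proofs.} See Subsection \ref{pf-intro}.

\begin{table}[ht]
\caption{Types with a cuspidal unipotent character, twisted forms included.}\label{cusp}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
\hline
Type & $a$ & $n$\\ \hline
$A_{m-1}$, $m=t(t+1)/2$ & $\binom{t+1}{3}$ & $1$\\
$B_m$, $C_m$, $m=t^2+t$ & $\sum_{i=1}^t\binom{2i}{2}$ & $2^t$\\
$D_m$, $m=t^2\geq4$ & $\sum_{i=1}^t\binom{2i-1}{2}$ & $2^{t-1}$\\
$G_2$ & $1$ & $2,3,6$\\
$F_4$ & $4$ & $3,4,8,24$\\
$E_6$ & $7$ & $3,6$\\
$E_7$ & $11$ & $2$\\
$E_8$ & $16$ & $4,5,6,8,12,120$\\ \hline
\end{tabular}
\end{table}

We also use Huppert's theorem \cite{Hu} that
\begin{equation}\label{hup}
q^b\in\cd(UA_{m-1}(q))\quad\text{for } 0\le b\le (m-1)^2/4 .
\end{equation}
Sections \ref{classical} and \ref{e78} establish (b) and (c), and Section \ref{five} establishes (a). The lemmas on which they rest are proved in Section \ref{proofs}.

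\section{Sylow $2$-subgroups of the Chevalley groups $B_r(2^f)$, $C_r(2^f)$, $D_r(2^f)$}\label{classical}

In this section $p=2$. Characters of degree $q^a/2^t$ with $t$ unbounded were first constructed in \cite{GMP}. We need the particular exponents of Table \ref{cusp}.

\begin{lemma}\label{class}
Let $X_m$ be one of the types $B_m$, $C_m$, $D_m$ in Table \ref{cusp}, with entries $a$ and $n$. Then $q^a/n\in\cd(UX_m(q))$.
\end{lemma}
\noindent\emph{Proof.} See Subsection \ref{pf-class}.

\medskip
Let $G$ have type $X_r\in\{B_r,C_r,D_r\}$, and let $\rho$, $s$, $\Psi$ be as in Lemma \ref{jordan}. In $k$ the only square root of $1$ is $1$. Grouping the eigenvalues of $s$ therefore shows that $\Psi$ is dual to $X_m+\sum_i A_{m_i-1}$ with $m+\sum_i m_i\le r$. Here $X_m$ is either empty or occurs in Table \ref{cusp}, since $A_1$ and $A_3$ do not occur there.

Thus $U$ has the quotient $UX_m(q)\times\prod_iUA_{m_i-1}(q)$. Write $m_i=t_i(t_i+1)/2$. As $\binom{t_i+1}{3}\le(m_i-1)^2/4$, Lemma \ref{class} and \eqref{hup} provide characters of the factors whose product has degree $\rho(1)_2$. We obtain the following.

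\begin{theorem}
Malle's conjecture holds in types $B_r$, $C_r$ and $D_r$.
\end{theorem}

\section{Sylow $p$-subgroups of the Chevalley groups $E_7(p^f)$ and $E_8(p^f)$}\label{e78}

\begin{lemma}\label{e8}
Let $U=UE_8(q)$.
\begin{itemize}
\item[(a)] For every $p$ and every $n\in\{4,5,6,8,12,120\}$ we have $q^{16}/n_p\in\cd(U)$.
\item[(b)] If $p=3$, then $q^{32}/9\in\cd(U)$.
\end{itemize}
\end{lemma}
\noindent\emph{Proof.} See Subsection \ref{pf-e8}.

\medskip
Part (b) is Theorem \ref{main}(c). Now let $G$ have type $E_7$ or $E_8$, and let $\rho(1)_p=q^a/n_p$ as in Lemma \ref{jordan}. If $\Psi=E_8$, then Lemma \ref{e8}(a) applies.

Otherwise the components of $\Psi$ are among $A_2$, $A_5$, $D_4$, $E_6$, $E_7$, with $a$-entries $1$, $4$, $3$, $7$, $11$. Up to conjugacy $\Psi$ has a basis inside the extended Dynkin diagram \cite{De}, which has only one branch node. So at most one component is not of type $A$. Hence $a\le11$ and $n_p\le3$. Recall that $UE_6(q)$ is a quotient of $U$.

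If $n_p=2$, then $3\le a\le 11$. By \cite[\S1]{LMP2}, $q^a/2\in\cd(UE_6(2^f))$ for $3\le a\le15$.

If $n_p=3$, then $\Psi$ is $E_6$ or $E_6+A_2$. The latter would force $s$ to have order $3$, which is impossible for $p=3$. So $\rho(1)_3=q^7/3$, and this lies in $\cd(UE_6(3^f))$ by \cite{LM}.

If $n_p=1$ and $G=E_8(q)$, apply \eqref{hup} to the quotient $UA_7(q)$. If $n_p=1$ and $G=E_7(q)$, then $a\le7$ or $a=11$. In the first case use $UA_6(q)$. In the second, $q^{10}\cdot q\in\cd(UE_6(q))$ by Lemma \ref{heis}.

\begin{theorem}
Malle's conjecture holds in types $E_7$ and $E_8$.
\end{theorem}

Type $A$ has no bad primes, and types $G_2$, $F_4$, $E_6$ are known \cite[\S1]{LMP3}. So Theorem \ref{main}(b) is proved.

\section{Sylow $5$-subgroups of the Chevalley groups $E_8(5^f)$}\label{five}

Let $p=5$ and $J=\{\alpha_1,\dots,\alpha_7\}$. Let $\bL$ be the corresponding simply connected subgroup of type $E_7$, and $\bU_L:=\bU\cap\bL$. Then $V$ is the $56$-dimensional $\bL$-module, and $U/Z=U_J\ltimes\g_1^F$ with $U_J=\bU_L^F$. For $1\le i\le 8$ let $\bN_i$ be the product of all positive root groups except the one for $\alpha_i$.

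Let $\bP_1$ be the standard parabolic subgroup of $\bL$ whose Levi factor $\bM_1$ has simple roots $\alpha_2,\dots,\alpha_7$. The functionals supported on the roots of $\g_1$ which do not involve $\alpha_1$ form a subspace $W_1\subset V$. It is the natural $12$-dimensional orthogonal module for $\bM_1$, and the unipotent radical of $\bP_1$ acts trivially on it. The roots in question have heights $1,\dots,5,6,6,7,\dots,11$.

\begin{definition}
A vector $\xi\in V$ is \emph{exceptional} if it is a nonsingular vector of $W_1$ and is fixed by an element of $\bU\cap\bM_1$ which is regular in $\bM_1$.
\end{definition}

The exceptional vectors are permuted by $\bU_L$. Such a vector vanishes on the root spaces of height at least $7$, since otherwise a regular element would move it. Being nonsingular, it does not vanish in height $6$. Below, all stabilizers carry their reduced structure.

\begin{lemma}\label{nonexc}
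If $\xi\in V$ is not exceptional, then its stabilizer in $\bU_L$ is easy.
\end{lemma}

\begin{lemma}\label{exc}
Let $\xi$ be exceptional.
\begin{itemize}
\item[(a)] For $1\le i\le7$, the stabilizer of $\xi$ in $\bU_L\cap\bN_i$ is easy.
\item[(b)] Let $\g_1'$ be spanned by the $e_\beta\in\g_1$ with $\beta\neq\alpha_8$. The stabilizer of $\xi|_{\g_1'}$ in $\bU_L$ is easy.
\end{itemize}
\end{lemma}

\begin{lemma}\label{induced}
Suppose that $\chi\in\Irr(U/Z)$ lies over $\phi\circ\xi$ with $\xi$ exceptional, and that $\chi\notin\FF_8$. Then $\chi$ is induced from $\bN_i^F$ for some $i$.
\end{lemma}
\noindent\emph{Proofs.} See Subsection \ref{pf-five}.

\medskip
Let $\chi\in\Irr(U)$ with $\chi\notin\FF_8$. The group $\bU_L$ is easy, as $5$ is good for $E_7$. So if $\chi$ is nontrivial on $Z$, then $\chi(1)$ is a power of $q$ by Lemma \ref{heis} and Proposition \ref{easy}.

Suppose then that $\chi$ is trivial on $Z$ and lies over $\phi\circ\xi$. If $\xi$ is not exceptional, then its stabilizer $K$ is easy, hence connected, so $|U_J:K^F|$ is a power of $q$. By \eqref{cliff} and Proposition \ref{easy}, so is $\chi(1)$.

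If $\xi$ is exceptional, then $\chi=\psi^U$ with $\psi\in\Irr(\bN_i^F/Z)$ by Lemma \ref{induced}. We have
\[
\bN_i^F/Z=(\bU_L\cap\bN_i)^F\ltimes\g_1^F\quad(i\le7),\qquad \bN_8^F/Z=U_J\ltimes(\g_1')^F .
\]
The character $\psi$ lies over a $U_J$-conjugate of $\phi\circ\xi$, or over the restriction of one. By Lemma \ref{exc} the same argument shows that $\psi(1)$ is a power of $q$, and $\chi(1)=q\psi(1)$. Together with \cite[Theorem 1.1]{LM} this gives Theorem \ref{main}(a).

\medskip
{\bf Remark.} The squares of the degrees in $\FF_8$ add up to $q^{36}(q-1)^7$. So $\FF_8$ has $(q-1)^7(q^4-(q-1)/4)$ characters of degree $q^{16}$. The count in the 2010 preprint version of \cite{LM} is smaller by $(q-1)^7$, because it omits the case $B_2=0$. We have not used that count.

\section{The proofs}\label{proofs}

\subsection{Proofs of Lemmas \ref{orbit}, \ref{heis} and \ref{jordan}}\label{pf-intro}
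For Lemma \ref{orbit}, replace $\xi$ by a $\Gamma$-conjugate so that $R\le U_J$. Then $(U_J)_\xi=R$ and $|U_J:R|=|\Gamma:\Gamma_\xi|_p$, and \eqref{cliff} applies.

For Lemma \ref{heis}, let $\theta$ be the highest root and write $U=U_J\ltimes Q$. The roots of $Q$ other than $\theta$ form $h-2$ pairs with sum $\theta$, and $\hgt(\theta)=h-1$ is odd. Let $A_0$ be the product of the root groups for the higher member of each pair. Then $A=A_0\times Z$ is abelian and normal in $U$, and $U_J$ normalizes $A_0$. The group $Q/A$ permutes regularly the characters of $A$ over a given nontrivial character of $Z$. The one which is trivial on $A_0$ has inertia group $U_J\ltimes A$, of index $q^{h-2}$. Clifford theory gives the result.

For Lemma \ref{jordan}, passing to a regular embedding changes neither cuspidality nor $\rho(1)_p$, since it involves only indices prime to $p$. Centralizers in the dual group are then connected. By Lusztig's Jordan decomposition, $\rho(1)$ is a $p'$-multiple of $\psi(1)$ for a unipotent character $\psi$ of some $C(s)^F$, and $\psi$ is cuspidal because $\rho$ is \cite[Corollary 2.6.6, Theorem 3.2.22]{GM}. An $F$-orbit of $d$ simple factors contributes to $\psi(1)$ the degree of a cuspidal unipotent character of a group over $\F_{q^d}$. By \cite[\S\S13.7, 13.9]{Ca} this degree is $q^{da}/n$ times a product of cyclotomic polynomials in $q$, with $a$ and $n$ as in Table \ref{cusp}.~$\Box$

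\subsection{Proof of Lemma \ref{class}}\label{pf-class}
As $UB_m(q)\cong UC_m(q)$ for even $q$, we need only treat $C_m$ and $D_m$. Let $V_i$ be an $\F_q$-space of dimension $2i$.

In $Sp_{2m}(q)$, $m=t^2+t$, take the Levi subgroup $\Gamma=\prod_{i\le t}GL(V_i)$. Then $\g_1^F$ is the sum of the spaces $\Hom(V_{i+1},V_i)$ and the space of symmetric tensors in $V_t\otimes V_t$. Hence
\[
V^F=\bigoplus_{i<t}\Hom(V_i,V_{i+1})\ \oplus\ \{\text{quadratic forms on }V_t\}.
\]
Let $\xi$ consist of a form making $V_t$ an orthogonal sum of hyperbolic planes $H_1,\dots,H_t$, and of injections identifying $V_i$ with $H_1\perp\dots\perp H_i$. Then $\Gamma_\xi\cong\prod_iO(H_i)$ has order $2^t(q-1)^t$. As $|\Gamma|_2=q^a$, Lemma \ref{orbit} gives the degree $q^a/2^t$.

In $\Omega^+_{2m}(q)$, $m=t^2$, take $\Gamma=\prod_{i<t}GL(V_i)\times\Omega^+(V_t)$. Now $V^F=\bigoplus_{i<t}\Hom(V_i,V_{i+1})$, and we take the same injections. The stabilizer is the kernel of the Dickson invariant on $\prod_iO(H_i)$, which has index $2$. Since
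\[
\sum_{i<t}\binom{2i}2+t(t-1)=\sum_{i\le t}\binom{2i-1}2=a,
\]
we have $|\Gamma|_2=q^a$, and we obtain the degree $q^a/2^{t-1}$.~$\Box$

\subsection{Proof of Lemma \ref{e8}}\label{pf-e8}
(a) Let $J$ omit $\alpha_5$. The Levi subgroup has type $A_3+A_4$, so $|U_J|=q^{16}$, and $V^F\cong\F_q^4\otimes\bigwedge^2\F_q^5$. Take $\Gamma=GL_4(q)\times GL_5(q)$. We use Bhargava's parametrization of quintic algebras, in any characteristic \cite{Bh}, \cite[\S3]{BSW}. It says that the orbits of nonzero discriminant correspond to the \'etale $\F_q$-algebras $E$ of degree $5$, and that the stabilizer is $\mathrm{Aut}(E)$ modulo the subgroup $\{(\lambda^2,\lambda^{-1})\}$, which acts trivially. The groups $\mathrm{Aut}(E)$ are the centralizers of elements of $S_5$, of orders $120,12,8,6,6,4,5$. Now apply Lemma \ref{orbit}.

(b) Let $J$ omit $\alpha_1$. Then $|U_J|=q^{42}$ and $V$ is a half-spin module for $\mathrm{Spin}_{14}$. For $p\ne2$ there is an open orbit on the lines of $V$, with stabilizer $(G_2\times G_2)\rtimes\mu_8$, where a generator of $\mu_8$ interchanges the two factors \cite[\S8]{GG}. By the Lang--Steinberg theorem this orbit contains a line $k\xi$, $\xi\in V^F$, for which both factors are $F$-stable. So the stabilizer of $\xi$ in $\Gamma=\mathrm{Spin}^+_{14}(q)$ contains $G_2(q)\times G_2(q)$ with index a power of $2$. Since $q/3\in\cd(UG_2(3^f))$ by \cite{LMP1}, Lemma \ref{orbit} gives the degree $q^{42-12}(q/3)^2$.~$\Box$

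\subsection{Proofs for Sylow $5$-subgroups of $E_8(5^f)$}\label{pf-five}
Until \ref{pf-ind} we work inside $\bL$. We write $\uu$ for the Lie algebra of $\bU_L$, and $\bT_L:=\bT\cap\bL$. A bar denotes the projection from a parabolic subgroup or subalgebra to its Levi factor. For $\xi,w$ in an orthogonal module $W$, the element $\xi\wedge w\in\so(W)$ is $v\mapsto(\xi,v)w-(w,v)\xi$.

\subsubsection{The Springer isomorphism and the orbits on $V$}
Since $5$ is very good for $\bL$, centralizers in $\bL$ are smooth, and there is an $\bL$-equivariant isomorphism $\sigma$ from the nilpotent variety to the unipotent variety \cite{SS,BR}. It has the following properties.
\begin{itemize}
\item[(S1)] If $\bH$ is a parabolic subgroup, its unipotent radical or a Levi subgroup, then $\sigma$ maps the nilpotent elements of $\mathrm{Lie}\,\bH$ onto the unipotent elements of $\bH$. It commutes with projection to a Levi factor and preserves regularity there.
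\item[(S2)] The centralizer $\mathfrak c(X)$ of $X$ in $\mathrm{Lie}\,\bL$ is the fixed space of $\sigma(X)$, and it is fixed by every $\sigma(tX)$. If $X$ and $Y$ are commuting nilpotent elements, then $\sigma(X)$ and $\sigma(Y)$ commute.
\item[(S3)] On an abelian nilradical of a maximal parabolic subgroup of $\bL$, or of a Levi subgroup, $\sigma(Y)=\exp(cY)$ for a constant $c\neq0$.
\end{itemize}
Indeed, the subgroups in (S1) are defined by limits along cocharacters. For (S2), note that $\sigma(tX)$ commutes with $C_\bL(X)=C_\bL(\sigma(X))$. In (S3), equivariance under a cocharacter makes $\sigma$ linear, and Schur's lemma applies.

In particular, \emph{a closed subgroup $K\le\bU_L$ is easy if $\sigma^{-1}(K)$ is closed under scalar multiplication.} The next lemma repairs the curve $t\mapsto\sigma(tX)$ when it leaves $K$.

\begin{lemma}\label{repair}
Let $\hat K\le\bU_L$ be a closed subgroup fixing $w\in V$, and suppose that $\sigma^{-1}(\hat K)$ is a linear space. Let $K$ be the stabilizer of $\xi$ in $\hat K$, and $x=\sigma(X)\in K$. Suppose that $\sigma(tX)\xi\in\xi+kw$ for all $t$. Suppose also that some $Y\in\sigma^{-1}(\hat K)$ commutes with $X$ and satisfies $\sigma(sY)\xi=\xi+csw$ for all $s$, with $c\ne0$. Then $x\in C_K(x)^\circ$.
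\end{lemma}
\begin{proof}
Write $\sigma(tX)\xi=\xi+g(t)w$, so $g(0)=g(1)=0$. The curve $t\mapsto\sigma(tX)\sigma(-g(t)Y/c)$ lies in $C_K(x)$ and joins $1$ to $x$.
\end{proof}

\begin{lemma}\label{nonreg}
Let $\bM$ be a Levi subgroup of type $D_6$, let $W\subset V$ be a $12$-dimensional $\bM$-submodule, and let $\xi\in W$ be nonsingular. Let $X\in\mathrm{Lie}\,\bM$ be nilpotent and not regular in $\mathrm{Lie}\,\bM$. If $X\xi=0$ or $\sigma(X)\xi=\xi$, then $\sigma(tX)\xi=\xi$ for all $t$.
\end{lemma}
\begin{proof}
The element $X$, respectively $\sigma(X)$, has at least two Jordan blocks on $\xi^\perp$, since otherwise it would be regular. So it kills, respectively fixes, two independent vectors $w_1,w_2\in\xi^\perp$. By (S2), $\sigma(tX)$ fixes $\xi\wedge w_i$, and hence preserves its image $\langle\xi,w_i\rangle$. So it preserves the intersection $k\xi$ of these two planes. Being unipotent, it fixes $\xi$.
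\end{proof}

The orbits of $\bL$ on $V$ are known \cite{Ha}, \cite[Lemma 4.3]{LS}. Every $\xi\ne0$ satisfies one of the following.
\begin{itemize}
\item[(i)] The stabilizer $\bL_\xi$ contains, with index at most $2$, the derived group of a Levi subgroup of type $E_6$, or of a parabolic subgroup with such a Levi factor.
\item[(ii)] $\bL_\xi$ lies in a parabolic subgroup $\bP$ with Levi factor of type $D_6$, and $\xi$ is a nonsingular vector in the $12$-dimensional space $W$ fixed by the unipotent radical of $\bP$.
\item[(iii)] $\bL_\xi$ lies in a parabolic subgroup $\bP$ with Levi factor of type $E_6$. In the $\bP$-filtration of $V$ with factors of dimensions $1,27,27,1$, the vector $\xi$ lies in the term of dimension $28$, and the cubic invariant is nonzero on its image in the factor of dimension $27$.
\end{itemize}
By the Bruhat decomposition, after conjugating by $\bU_L$ we may assume in (ii) and (iii) that $\bT_L\le\bP$. Let $\bM$ be the Levi factor containing $\bT_L$.

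\subsubsection{Case (ii)}
Here the nilradical of $\bP$ is a Heisenberg algebra $\Delta\oplus ke_\gamma$, where $\Delta$ is a half-spin module for $\bM$. Write the positive roots of $\bM$ as $\epsilon_i\pm\epsilon_j$, $i<j\le6$. A basis $v_S$ of $\Delta$ is indexed by the subsets $S\subseteq\{1,\dots,5\}$: the weight of $v_S$ has a plus sign at $\epsilon_{6-s}$ exactly when $s\in S$.

We write subsets as decreasing words and let $|S|$ be the sum of the elements of $S$. The order on the weights is the following: $S\le T$ if $T$ has at least as many letters as $S$, and each letter of $S$ is at most the corresponding letter of $T$. For a suitable choice of signs, the sum $e$ of the simple root vectors of $\bM$ acts by $ev_S=\sum v_{S'}$. Here $S'$ runs over the subsets obtained from $S$ by increasing one letter by $1$ or by adjoining the letter $1$. The bracket of the Heisenberg algebra is a symplectic form $\langle\,,\rangle$ on $\Delta$, which pairs $v_S$ with $v_{S^c}$.

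For each nonempty $S\subseteq\{1,\dots,4\}$, Table \ref{spin} gives a vector $y_S$ such that
\begin{equation}\label{yS}
ey_S=v_{S\cup\{5\}},\qquad y_S\in\langle v_T:T\geq S\rangle .
\end{equation}

\begin{table}[ht]
\caption{The vectors $y_S$.}\label{spin}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cc|cc|cc}
\hline
$S$&$y_S$&$S$&$y_S$&$S$&$y_S$\\ \hline
$1$&$v_5$&$31$&$v_{521}$&$43$&$v_{542}-v_{5321}$\\
$2$&$v_{51}$&$41$&$v_{54}$&$421$&$v_{5321}$\\
$3$&$\frac12(v_{52}+v_{43}-v_{421})$&$32$&$v_{531}-v_{54}$&$431$&$v_{543}$\\
$21$&$\frac12(v_{52}-v_{43}+v_{421})$&$42$&$v_{541}$&$432$&$v_{5431}$\\
$4$&$v_{53}-v_{521}$&$321$&$v_{532}-v_{541}$&$4321$&$v_{5432}$\\ \hline
\end{tabular}
\end{table}

Delete the letter $5$ from the entries with $|S|\geq6$. This shows that these $v_S$ lie in $e\Delta$, modulo vectors $v_T$ with $5\in T$ and $|T|=|S|$. Together with \eqref{yS}, it follows that $e\Delta$ contains every $v_T$ with $|T|\geq6$. Hence
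\begin{equation}\label{kernel}
\ker e=(e\Delta)^\perp\subseteq\langle v_T:|T|\geq10\rangle .
\end{equation}

\begin{lemma}\label{ranktwo}
Let $\xi$ be as in {\rm(ii)}. Put $\hat K:=\bU_L\cap\bP$ if $\bP\neq\bP_1$, and $\hat K:=\bU_L\cap\bN_1$ if $\bP=\bP_1$. Then the stabilizer $K$ of $\xi$ in $\hat K$ is easy.
\end{lemma}
\begin{proof}
By (S1), $\sigma^{-1}(\hat K)$ is the sum of $\uu\cap\mathrm{Lie}\,\bM$, of $\uu\cap ke_\gamma$, and of a subspace $I\subseteq\Delta$ spanned by the $v_S$ for an upper set of subsets $S$. We claim that $v_\emptyset\notin I$. This is clear if $\bP=\bP_1$. Otherwise $\gamma$ is not the highest root. If $\gamma<0$, then two roots with sum $\gamma$ are not both positive. If $\gamma>0$, then $(\alpha,\gamma)=-1$ for some simple root $\alpha$, and $-\alpha$ is a root of $\Delta$. In both cases $I\ne\Delta$, and the claim follows.

Let $x=\sigma(X)\in K$. The group $\hat K$ acts on $W$ through $\bM$. If $\bar X$ is not regular, then $\sigma(tX)\in K$ for all $t$ by Lemma \ref{nonreg}, and we are done. So let $\bar X$ be regular. Conjugating by $\bT_L(\bU_L\cap\bM)$, we may assume that $\bar X=e$. Let $j\in I$ be the $\Delta$-component of $X$, and let $w\in W$ have the highest weight $\epsilon_1$.

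The fixed space of $\bar x$ on $W$ is $\langle\xi,w\rangle$. Each $\sigma(tX)$ preserves it and fixes $w$, so $\sigma(tX)\xi\in\xi+kw$. Put $\bar Y:=\xi\wedge w$. It is fixed by $\bar x$, so it commutes with $e$. By (S3), $\sigma(s\bar Y)\xi=\xi+csw$ with $c\neq0$. By Lemma \ref{repair} it is enough to find $y\in I$ such that $\bar Y+y$ commutes with $X$, that is,
\[
ey=\bar Yj,\qquad \langle j,y\rangle=0 .
\]

Since $\bar x$ is regular and fixes $\xi$, the weights of $\xi$ are among $\epsilon_1,\dots,\epsilon_5,\pm\epsilon_6$. So $\bar Y$ is a combination of root vectors for $\epsilon_1\pm\epsilon_6$ and $\epsilon_1+\epsilon_i$. It therefore kills $v_S$ if $5\in S$, and otherwise maps $v_S$ into the span of the $v_{T\cup\{5\}}$ with $T\geq S$, $5\notin T$. As $v_\emptyset\notin I$, \eqref{yS} gives $y\in I$ with $ey=\bar Yj$.

If $I$ is isotropic, we are done. Otherwise $\gamma>0$, so $I$ contains at least one of $v_S$ and $v_{S^c}$ for each $S$. Hence it contains $v_{541}$ and $v_{532}$, which lie above their complements. It also contains some $v_S$ with $5\notin S$, and hence $v_{4321}$. By \eqref{kernel}, $\ker e\subseteq I$.

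If $\langle j,\ker e\rangle\ne0$, we can change $y$ by an element of $\ker e$ to get $\langle j,y\rangle=0$. If not, then $j=ez$ for some $z\in\Delta$. We replace $y$ by $\bar Yz$, which lies in $y+\ker e\subseteq I$. Then $\langle ez,\bar Yz\rangle=0$, because $e$ and $\bar Y$ are commuting elements of $\mathfrak{sp}(\Delta)$ and $p\neq2$.
\end{proof}

\subsubsection{Case (iii)}

\begin{lemma}\label{rankthree}
If $\xi$ is as in {\rm(iii)}, then its stabilizer $K$ in $\bU_L$ is easy.
\end{lemma}
\begin{proof}
\emph{Step 1: a normal form.} Let $\fa$ be the abelian nilradical of $\bP$, and let $w$ span the $\bP$-stable line of $V$. The group $\bU_L\cap\bP$ contains $K$ and fixes $w$, so we may drop the $w$-component of $\xi$. Let $v_1$ be a weight component of $\xi$ of least height. Using the positive root groups of $\bM$ which move $v_1$, we remove all components whose weight differs from that of $v_1$ by a root. Apart from $v_1$ there remains a nonsingular vector in a natural module for $D_5$, and we repeat the step there.

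We arrive at $\xi=v_1+v_2+v_3$. Here $w$ has weight $\nu=\frac12(\gamma_1+\gamma_2+\gamma_3)$ and $v_i$ has weight $\nu-\gamma_i$, where the $\gamma_i$ are mutually orthogonal roots of $\fa$.

The stabilizer $\bH$ of $\xi$ in $[\bM,\bM]$ has type $F_4$. We regard its roots as vectors orthogonal to all $\gamma_i$. Its long roots are roots of $\bM$. Its short roots fall into types $1,2,3$, which are the nonzero classes modulo the lattice spanned by the long roots. Let $\{i,j,l\}=\{1,2,3\}$ and let $\delta$ be short of type $l$. Then the root vector $f_\delta$ of $\bH$ is a combination, with nonzero coefficients, of the two root vectors for $\delta\pm\frac12(\gamma_i-\gamma_j)$. Also $\delta+\frac12(\gamma_i+\gamma_j)$ is a root of $\fa$, whose root vector we call $a_\delta$. The $a_\delta$ and the three $e_{\gamma_i}$ form a basis of $\fa$.

Let $\hat K:=\{x\in\bU_L\cap\bP:\bar x\in\bH\}$. It contains $K$. The group $\bH$ is the fixed group of a graph automorphism of $[\bM,\bM]$, and this is induced by an element of $N_\bL(\bM)$. Hence $\sigma^{-1}(\hat K)=\fn\oplus I$, where $\fn=\uu\cap\mathrm{Lie}\,\bH$ and $I=\uu\cap\fa$. Both spaces are spanned by root vectors.

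Define a polynomial $\Lambda$ on $\fn\oplus I$ by
\[
\sigma(X)\xi=\xi+\Lambda(X)w .
\]
It is invariant under $\bT_L\cap\bH$. By equivariance under the centre of $\bM$, it is linear in the $I$-component $v$ of $X$. By (S3),
\[
\Lambda(X)=c\tr(v)+\Lambda_1(X),\qquad c\neq0 .
\]
Here $\tr$ is defined by $v\xi=\tr(v)w$, so it vanishes on the $a_\delta$, and every monomial of $\Lambda_1$ involves $\fn$.

\emph{Step 2: the monomials of $\Lambda_1$.} Extend the height linearly and put $h_i:=\hgt(\gamma_i)$. If $f_\delta\in\fn$, then $\hgt(\delta)>0$, and $\hgt(\delta)>\frac12|h_i-h_j|$ if $\delta$ is short of type $l$. A monomial of $\Lambda_1$ has $\bH$-weight zero. So it is a product of the coordinates of some $f_{\delta_1},\dots,f_{\delta_r}\in\fn$ and of $a_\delta\in I$, where $\delta=-\sum\delta_s$ is short, say of type $l$. Since $a_\delta\in\uu$,
\[
\tfrac12(h_i+h_j)>\sum_s\hgt(\delta_s).
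\]
Among the $\delta_s$ either type $l$ occurs, or both types $i$ and $j$ occur. In either case the sum exceeds $\frac12|h_i-h_j|$. Therefore $\gamma_i$ and $\gamma_j$ are positive.

Suppose that some $\delta_s$ has type $i$ or $j$. Then, up to interchanging $i$ and $j$, the $\delta_s$ include types $i,j$ or types $i,i,l$. The sum then exceeds
\[
\tfrac12|h_j-h_l|+\tfrac12|h_i-h_l|\qquad\text{or}\qquad |h_j-h_l|+\tfrac12|h_i-h_j| .
\]
Both are at least $\frac12(h_i+h_j)-h_l$. So in this case $\gamma_l$ is positive as well.

Now let $x=\sigma(X)\in K$. If at most one $\gamma_i$ is positive, then $\Lambda_1=0$, so $\sigma(tX)\in K$ for all $t$. If all three are positive, then $I$ contains the $\bH$-fixed vector $Y$ of $\fa$. It commutes with $X$, and $\tr(Y)\ne0$ because $p\neq3$. So Lemma \ref{repair} applies.

\emph{Step 3: the case $\gamma_1,\gamma_2>0>\gamma_3$.} By Step 2, $\Lambda_1$ involves only the $f_\delta$ with $\delta$ long or of type $3$, and the $a_\delta$ of type $3$. Let $X^0$ be the sum of these components of $X$. Then $\Lambda_1(tX)=\Lambda(tX^0)$.

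The element $X^0$ lies in the Lie algebra of the Levi subgroup $\bD$ of type $D_6$ whose roots are orthogonal to $\gamma_3$. The vectors $w,v_1,v_2$ lie in a $12$-dimensional $\bD$-module $W$, in which $\xi':=v_1+v_2$ is nonsingular. The vector $v_3$ is a multiple of $e_{-\gamma_3}w$. As $X^0$ kills $\xi$ and $w$, it kills $v_3$ and $\xi'$. Likewise $\sigma(tX^0)$ fixes $w$ and $v_3$. If $X^0$ is not regular for $\bD$, then Lemma \ref{nonreg} gives $\Lambda_1(tX)=0$ for all $t$. Hence $\Lambda(tX)=t\Lambda(X)=0$, and we are done.

So let $X^0$ be regular for $\bD$. It kills only one singular line of $W$, so $kw$ is the line fixed by $\bU_L\cap\bD$. Hence $I$ contains all $a_\delta$ of type $3$. The long roots and the roots of type $3$ span a subalgebra $\so_9$, in which $\bar X^0$ is regular. Choose coordinates $\eta_1,\dots,\eta_4$ such that $\fn\cap\so_9$ has the standard positive roots. All simple root vectors of $\so_9$ occur in $\bar X$. The vector $a_{-\eta_1}$ occurs in $v$, since it is a simple root vector for $\bD$.

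Index the roots $\frac12(\pm\eta_1\pm\dots\pm\eta_4)$ of types $1$ and $2$ by subsets $S\subseteq\{1,\dots,4\}$, with a plus sign at $\eta_{5-s}$ for $s\in S$. Write $f_S$ and $a_S$ for the corresponding vectors. Give $\eta_1,\dots,\eta_4$ the degrees $4,3,2,1$. Then $f_S$ and $a_S$ have degree $|S|-5$. Let $\fa_{\geq d}$ be the part of $\fa$ of degree at least $d$.

The set $\mathcal A:=\{S:f_S\in\fn\}$ is an upper set, and so is $\{S:a_S\in I\}$. Let $S\in\mathcal A$. Applying $f_S$ to the $a_{\pm\eta_i}$ shows that $a_T\in I$ whenever $T$ differs from $S$ in one element. On the other hand $a_{S^c}\notin I$, because $[f_S,a_{S^c}]$ involves $e_{\gamma_3}$. So $\mathcal A$ cannot contain both $43$ and $421$. As $42$ lies below both, we get
\[
\mathcal A\subseteq\{321,\,421,\,43,\,431,\,432,\,4321\}.
\]
In particular $\bar X$ raises degrees. We claim that
\begin{equation}\label{onto}
[\bar X,\fa_{\geq1}]=\fa_{\geq2}.
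\end{equation}
The part of $\bar X$ of degree $1$ consists of the simple root vectors of $\so_9$ and possibly $f_{321}$. It maps $a_{\eta_4},a_{\eta_3},a_{\eta_2}$ to nonzero multiples of $a_{\eta_3},a_{\eta_2},a_{\eta_1}$. Modulo these three vectors, it maps $a_{321},a_{421},a_{431},a_{432}$ to nonzero multiples of $a_{421},a_{431},a_{432},a_{4321}$, and it maps $a_{42}$ to a combination of $a_{43}$ and $a_{421}$ involving $a_{43}$. So the associated graded map is onto, and \eqref{onto} follows.

Put $y_0:=\xi'\wedge w\in\langle e_{\gamma_1},e_{\gamma_2}\rangle\subseteq I$. It commutes with $\so_9$, and $\tr(y_0)\ne0$. Moreover $[X,y_0]$ lies in the span of the $a_S$ with $S\in\mathcal A$. We now find an element
\[
Y=y_0+y'+bf_{4321}\in\fn\oplus I,\qquad y'\in\fa_{\geq1},
\]
which commutes with $X$.

If $\mathcal A=\emptyset$, take $Y=y_0$. If $\mathcal A=\{4321\}$, then $a_{432}\in I$ and $[X,a_{432}]$ is a nonzero multiple of $a_{4321}$. So we take $b=0$ and a suitable $y'\in ka_{432}$.

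In all other cases $\mathcal A$ contains $4321$ and $432$. Then $I$ contains $a_{321}$ and $a_{42}$, and so $\fa_{\geq1}\subseteq I$. If $321\notin\mathcal A$, then $[X,y_0]\in\fa_{\geq2}$, and \eqref{onto} provides $y'$, with $b=0$.

Finally let $321\in\mathcal A$, so that $\mathcal A=\{321,421,431,432,4321\}$. Then $f_{4321}$ is central in $\fn$. Also $a_\emptyset,a_1\notin I$, so $v\in k^\times a_{-\eta_1}+\fa_{\geq-3}$. Hence $[X,f_{4321}]\in k^\times a_{321}+\fa_{\geq2}$. We choose $b$ with $[X,y_0+bf_{4321}]\in\fa_{\geq2}$, and then choose $y'$ by \eqref{onto}.

In each case $Y$ has no component in $\so_9$, so $\Lambda_1(sY)=0$ and $\Lambda(sY)=cs\tr(y_0)$. Lemma \ref{repair} completes the proof.
\end{proof}

\subsubsection{Proofs of Lemmas \ref{nonexc} and \ref{exc}}
Let $K$ be the stabilizer of $\xi$ in $\bU_L$. If $\xi=0$ or $\xi$ is as in (i), then $K$ is the intersection of $\bU_L$ with $\bL$, with a parabolic subgroup or with a Levi subgroup. By (S1), $\sigma^{-1}(K)$ is a linear space, so $K$ is easy. Case (iii) is Lemma \ref{rankthree}, and case (ii) with $\bP\ne\bP_1$ is Lemma \ref{ranktwo}. In case (ii) with $\bP=\bP_1$ and $\xi$ not exceptional, no $\sigma(X)\in K$ has $\bar X$ regular. By Lemma \ref{nonreg}, $\sigma^{-1}(K)$ is closed under scalars. This proves Lemma \ref{nonexc}.

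Now let $\xi$ be exceptional. The case $i=1$ of Lemma \ref{exc}(a) is Lemma \ref{ranktwo}. For $2\le i\le7$ the space $\sigma^{-1}(\bU_L\cap\bN_i)$ is linear by (S1), and none of its elements has $\bar X$ regular. So Lemma \ref{nonreg} applies again.

For (b), the annihilator of $\g_1'$ is the highest weight line $kw$ of $W_1$. An element $x\in\bU_L$ fixes $\xi+kw$ exactly when $\bar x$ fixes $\xi\wedge w$. By (S2) the preimage of this stabilizer under $\sigma$ is the linear space $\{X\in\uu:[\bar X,\xi\wedge w]=0\}$. So the stabilizer is easy.~$\Box$

\subsubsection{Proof of Lemma \ref{induced}}\label{pf-ind}
Let $U(m)$ be the product of the root groups of $U$ of height at least $m$, and let $\g(m)$ be the span of the root vectors of $E_8$ of height $m$. Take $m$ maximal with $U(m)\not\subseteq\ker\chi$. As $\xi$ is exceptional, $m\geq6$. The group $U(m)$ acts in $\chi$ by $\phi\circ\lambda$ for some nonzero $\lambda\in\g(m)^*$. Put
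\[
\mathfrak s:=\{X\in\g(1):\lambda([X,\g(m-1)])=0\}.
\]
The normal subgroup $U(m-1)/U(m+1)$ is abelian. The inertia group of a linear constituent of $\chi$ on it is the preimage of $\mathfrak s^F$ under $U\to U/U(2)=\g(1)^F$, and $\chi$ is induced from this group. So it suffices to show that $\mathfrak s$ lies in a coordinate hyperplane.

If it does not, then it contains a vector with all coordinates nonzero, since $k$ is infinite. After conjugating by $\bT$, which does not change the support of $\lambda$, we may assume that this vector is $\sum_{i=1}^8e_{\alpha_i}$.

Let $m=6$. We use the numbering and the commutator relations for $E_8$ in \cite{LM}, and put $\lambda_j:=\lambda(e_{\alpha_j})$. The roots $\alpha_{30},\dots,\alpha_{35}$ of height $5$ give
\[
\lambda_{37}=\lambda_{38}=\lambda_{39}=\lambda_{40},\qquad
\lambda_{41}=\lambda_{42}=\lambda_{38}+\lambda_{40},\qquad
\lambda_{43}=\lambda_{39}+\lambda_{41}.
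\]
So $\lambda$ is a nonzero multiple of $(1,1,1,1,2,2,3)$. Then $\chi\in\FF_8$, a contradiction.

Let $m\geq7$. All conjugates of $\xi$ vanish in height at least $7$, so $\lambda$ vanishes on the roots involving $\alpha_8$. Hence $\lambda$ kills $[e_L,\uu\cap\g(m-1)]$, where $e_L=\sum_{i=1}^7e_{\alpha_i}$. The element $e_L$ is regular for $\bL$ and has a smooth centralizer, so $\dim[e_L,\uu]\geq\dim\uu-7$. Therefore $[e_L,\uu]$ contains all root spaces of $\uu$ of height at least $2$. This gives $\lambda=0$, again a contradiction.~$\Box$

\begin{thebibliography}{99}
\bibitem{BR} P. Bardsley and R. W. Richardson, \'Etale slices for algebraic transformation groups in characteristic $p$, Proc. London Math. Soc. 51 (1985), 295--317.
\bibitem{Bh} M. Bhargava, Higher composition laws IV: The parametrization of quintic rings, Ann. of Math. 167 (2008), 53--94.
\bibitem{BSW} M. Bhargava, A. Shankar and X. Wang, Geometry-of-numbers methods over global fields I: Prehomogeneous vector spaces, arXiv:1512.03035.
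\bibitem{Bo} M. Boyarchenko, Characters of unipotent groups over finite fields, Selecta Math. 16 (2010), 857--933.
\bibitem{Ca} R. W. Carter, Finite Groups of Lie Type: Conjugacy Classes and Complex Characters, Wiley, 1985.
\bibitem{De} D. I. Deriziotis, Centralizers of semisimple elements in a Chevalley group, Comm. Algebra 9 (1981), 1997--2014.
\bibitem{GG} S. Garibaldi and R. M. Guralnick, Spinors and essential dimension, Compos. Math. 153 (2017), 535--556.
\bibitem{GM} M. Geck and G. Malle, The Character Theory of Finite Groups of Lie Type, Cambridge University Press, 2020.
\bibitem{GLMP} S. M. Goodwin, T. Le, K. Magaard and A. Paolini, Constructing characters of Sylow $p$-subgroups of finite Chevalley groups, J. Algebra 468 (2016), 395--439.
\bibitem{GMP} R. Gow, M. Marjoram and A. Previtali, On the irreducible characters of a Sylow $2$-subgroup of the finite symplectic group in characteristic $2$, J. Algebra 241 (2001), 393--409.
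\bibitem{Ha} S. J. Haris, Some irreducible representations of exceptional algebraic groups, Amer. J. Math. 93 (1971), 75--106.
\bibitem{Hu} B. Huppert, A remark on the character-degrees of some $p$-groups, Arch. Math. 59 (1992), 313--318.
\bibitem{Is} I. M. Isaacs, Characters of groups associated with finite algebras, J. Algebra 177 (1995), 708--730.
\bibitem{Ka} N. Kawanaka, Generalized Gelfand--Graev representations of exceptional simple algebraic groups over a finite field I, Invent. Math. 84 (1986), 575--616.
\bibitem{LM} T. Le and K. Magaard, On the character degrees of Sylow $p$-subgroups of Chevalley groups $G(p^f)$ of type $E$, Forum Math. 27 (2015), 1--55; arXiv:1009.2864.
\bibitem{LMP1} T. Le, K. Magaard and A. Paolini, On the character degrees of a Sylow $p$-subgroup of a finite Chevalley group $G(p^f)$ over a bad prime, arXiv:1708.05646.
\bibitem{LMP2} T. Le, K. Magaard and A. Paolini, The irreducible characters of the Sylow $p$-subgroups of the Chevalley groups $D_6(p^f)$ and $E_6(p^f)$, arXiv:1712.09263.
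\bibitem{LMP3} T. Le, K. Magaard and A. Paolini, On the characters of Sylow $p$-subgroups of finite Chevalley groups $G(p^f)$ for arbitrary primes, arXiv:1904.00638.
\bibitem{LS} M. W. Liebeck and J. Saxl, On the orders of maximal subgroups of the finite exceptional groups of Lie type, Proc. London Math. Soc. 55 (1987), 299--330.
\bibitem{Sa} J. Sangroniz, Character degrees of the Sylow $p$-subgroups of classical groups, in: Groups St Andrews 2001 in Oxford, Vol. II, Cambridge University Press, 2003.
\bibitem{SS} T. A. Springer and R. Steinberg, Conjugacy classes, in: Seminar on Algebraic Groups and Related Finite Groups, Lecture Notes in Math. 131, Springer, 1970.
\end{thebibliography}

\end{document}
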